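# The Payne–Wood colouring conjecture, with an exact bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every set of $n$ points in the plane with at most $k$ on a line can be partitioned into at most $\max\{\lceil k/2\rceil, C\sqrt n\}$ sets in general position. This settles the colouring conjecture of Payne and Wood. It also determines the minimum number of parts exactly whenever some line contains at least $2C\sqrt n$ points, and we show that this threshold has the right order. We also prove a list-colouring version of the conjecture.

## 1. Introduction

A planar set is in *general position* if no three of its points are collinear. For a finite set $P\subset\mathbb R^2$, let $k(P)$ be the largest number of its points on a line. Let $\chi(P)$ be the least number of sets in general position that partition $P$. Clearly $\chi(P)\ge\lceil k(P)/2\rceil$.

Motivated by a question of Gowers, Payne and Wood [11, Section 4] made two conjectures about $n$-point sets with $k(P)\le\sqrt n$:

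* **Subset conjecture.** $P$ contains $\Omega(\sqrt n)$ points in general position.
* **Colouring conjecture.** $\chi(P)=O(\sqrt n)$.

The second implies the first.

### Previous results

Payne and Wood found a subset of size $\Omega(\sqrt{n/\log n})$ and proved $\chi(P)=O(\sqrt n\log^{3/2}n)$. For general $k=k(P)$ they noted the bound $\chi(P)=O(\sqrt{kn})$. Wood [12] had proved the bound $O(\sqrt n)$ for the square grid. Hajnal and Szemerédi [7] improved the subset bound by a factor $\sqrt{\log\log n}$.

The subset conjecture was recently proved in [6]. Removing such subsets greedily gives $\chi(P)=O(\sqrt n\log n)$. The logarithm is lost because the remaining points may still include $\sqrt n$ collinear ones. To my knowledge, the colouring conjecture has remained open.

### New results

**Theorem 1.** There is an absolute constant $C$ such that every set $P$ of $n$ points in the plane satisfies
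$$\chi(P)\le\max\{\lceil k(P)/2\rceil,\ C\sqrt n\}.$$
In particular, the colouring conjecture holds, and $\chi(P)=\lceil k(P)/2\rceil$ whenever $k(P)\ge 2C\sqrt n$.

The threshold for the exact formula is optimal up to the constant.

**Proposition 2.** For infinitely many $n$ there is an $n$-point set with $k(P)=(1+o(1))\sqrt{3n/2}$ and $\chi(P)>\lceil k(P)/2\rceil$.

**Theorem 3.** There is an absolute constant $C$ with the following property. Let $3\le k\le n$, and let $P$ be an $n$-point set with $k(P)\le k$. Give each point a list of at least
$$C\left(k+\sqrt{n\log k/\log n}\right)$$
colours. Then $P$ can be coloured from the lists so that every colour class is in general position.

### Method and credit

Our proof has parallels with two ideas from Li and Postle's work on hypergraph colouring [9].

1. For each colour, follow the constraints as they shrink, and control them through one weighted degree. Here the analogue is the quantity $H_{v,c}$ of Section 4.
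2. Replace constraints of excessive codegree by constraints of smaller size. Here the triples on a very rich line are largely replaced by the requirement that certain sets receive distinct colours. We meet this requirement by perfect matchings, so no colour is wasted.

The theorems of [9] do not themselves suffice. Collinear triples can have average degree of order $n\log n$ and codegree $\sqrt n$, whereas a full logarithmic gain there needs the codegree to be polynomially below the square root of the degree. Moreover, the maximum degree can be far above the average.

Our martingale weights descend from Johansson [8], Martinsson and Steiner [10], and Dhawan [2]. Updating a weight only at the penultimate point of a triple is as in Dhawan, Li, Methuku, Vo and Yuan [3]. The preliminary random sparsification follows [1, 4].

We do not use [6]. Our only geometric input for the upper bounds is the following consequence of the Szemerédi–Trotter theorem.

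**Fact** ([11, Section 2]). There is a constant $c_0$ such that, for $k\ge3$, any $m$ points in the plane with at most $k$ collinear span at most $c_0(m^2\log k+k^2m)$ collinear triples.

Logarithms are natural.

## 2. Reduction to a combinatorial theorem

A *linear system* is a finite, linearly ordered set $V$ with a family of subsets, called *lines*, any two of which share at most one point. A colouring is *valid* if no line contains three points of one colour. For $w\in V$, let $E(w)$ be the set of pairs $(a,y)$ such that $a<y<w$ and $a,y,w$ lie on a common line.

**Theorem 4.** There are constants $\varepsilon\in(0,1)$ and $q_0$ such that the following holds for every integer $q\ge q_0$. Suppose a linear system satisfies
$$|V|\le q^3,\qquad |\ell|\le\varepsilon q\ \text{ for all lines }\ell,\qquad |E(w)|\le\varepsilon q^2\log q\ \text{ for all }w. \tag{1}$$

**(a)** There is a valid colouring from any lists of size $q$.

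**(b)** Let $B_1,\dots,B_m$ be disjoint intervals of $V$, called *blocks*, each meeting every line in at most one point. Let $A_1,\dots,A_m$ be lines disjoint from all blocks. Suppose that $A_i$ precedes $B_i$ and $|A_i|+|B_i|=2q$ for each $i$. Then there is a valid $q$-colouring in which every colour appears exactly twice on each $A_i\cup B_i$.

### Proof of Theorem 3

Let $q=\lceil C(k+\sqrt{n\log k/\log n})\rceil$. For large $C$ we have $q\ge q_0$, $n\le q^3$ and $k\le\varepsilon q$.

Repeatedly delete a point lying in the fewest remaining collinear triples, and order $P$ in reverse order of deletion. By the Fact,
$$|E(w)|\le3c_0(n\log k+k^2)\le 3c_0C^{-2}q^2(\log n+1)\le\varepsilon q^2\log q .$$
Apply Theorem 4(a). ∎

### Proof of Theorem 1

Let $q=\max\{\lceil k(P)/2\rceil,\lceil C_1\sqrt n\rceil\}$, where $C_1$ is sufficiently large in terms of $\varepsilon,q_0,c_0$. It suffices to prove $\chi(P)\le q$.

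Call a line *rich* if it contains more than $\varepsilon q$ points of $P$. Any $j=\lceil\varepsilon q/2\rceil$ rich lines would cover at least $j\varepsilon q-j^2/2\ge\varepsilon^2q^2/4>n$ points. So there are fewer than $\varepsilon q/2$ rich lines. Call a point *private* if it lies on exactly one rich line. Each rich line has fewer than $\varepsilon q/2$ points that are not private.

By the Fact, in any $S\subseteq P$ the average point lies in at most $3c_0(n\log(2q)+4q^2)$ collinear triples of $S$. By the choice of $C_1$, this is at most $\frac18\varepsilon^2q^2\log q$. Call a point of $S$ *heavy* if it lies in more than $\varepsilon q^2\log q$ such triples. Then at most $\varepsilon|S|/8$ points of $S$ are heavy.

Start with $S=P$. Call a rich line *open* while all its points of $P$ remain in $S$. Repeatedly perform one of the following operations, with heaviness measured in the current $S$.

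1. Delete a non-heavy point that lies on no open line.
2. Choose an open line $\ell$ with at most $\varepsilon q/2$ heavy private points. Delete the set $B_\ell$ of all its non-heavy private points. This set is nonempty.

Some operation is possible whenever $S\neq\emptyset$. Indeed, suppose not, and let there be $u$ open lines and $s$ points of $S$ on no open line. Then $|S|\le s+2qu$, while at least $s+u\varepsilon q/2\ge\varepsilon|S|/4$ points are heavy. This is a contradiction.

So all points are eventually deleted, and every rich line $\ell$ undergoes operation 2 exactly once. Put $A_\ell=(P\cap\ell)\setminus B_\ell$. This set has at most $\varepsilon q$ points, is deleted after $B_\ell$, and is disjoint from every $B_{\ell'}$.

Order $P$ in reverse order of deletion. As lines of a linear system, take the sets $A_\ell$ for rich $\ell$ and the sets $P\cap\ell$ for all other $\ell$. Each of these meets each $B_\ell$ at most once. No point was heavy when deleted, so $|E(w)|\le\varepsilon q^2\log q$.

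Finally, enlarge each interval $B_\ell$ by dummy points, lying on no line, until $|A_\ell|+|B_\ell|=2q$. There are at most $n+q^2\le q^3$ points in all. Theorem 4(b) gives the required colouring. ∎

### Proof of Proposition 2

Let $p\ge17$ be a prime with $p\equiv5\pmod{12}$. A real elliptic curve contains a subgroup $\mathbb Z_p$ in which three distinct points are collinear exactly when they sum to zero, and no four are collinear.

Consider its $p-1$ nonzero points. Each such point $x$ lies in exactly $k=(p-5)/2$ collinear triples of nonzero points, since a second point of the triple can be anything except $0,x,-x,-2x,-x/2$. Note that $k$ is even.

Dualize, and let $P$ be the set of triple points of the resulting $p-1$ lines. After a projective transformation, $P\subset\mathbb R^2$. We have $|P|=(p-1)(p-5)/6$. Each of the $p-1$ lines contains $k$ points of $P$, and any other line contains at most $(p-1)/3\le k$. Thus $k(P)=k$.

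If $\chi(P)=k/2$, then each colour class $I$ has exactly two points on each of the $p-1$ lines. So $3|I|=2(p-1)$, contradicting $p\equiv2\pmod 3$. ∎

## 3. Random sparsification

The rest of the paper proves both parts of Theorem 4 together. In case (a) there are no blocks. Fix
$$\tau_0=2000,\qquad\tau=6\tau_0^2,\qquad\eta=10^{-6}/\tau,\qquad\varepsilon=10^{-12}\eta .$$
Let $q$ be sufficiently large, and put
$$r=\lceil q^{1/100}\rceil,\qquad\rho=6r/q\le r^{-90}.$$

Write $za$ for the line through distinct points $z$ and $a$, when it exists. Given $R\subseteq V$ and $z\in V$, define
$$N(z)=\{a\in R\setminus\{z\}:\ za\text{ exists and contains some }a'\in R\setminus\{a\}\text{ with }a'<z\}.$$
Let $N^-(z)=\{a\in N(z):a<z\}$ and $E_R(w)=E(w)\cap R^2$.

Call $R$ *sparse* if it has the following four properties.

* **(R1)** $|\ell\cap R|\le20\varepsilon r$ for every line $\ell$.
* **(R2)** $|E_R(w)|\le100\varepsilon r^2\log q$ for every $w$.
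* **(R3)** $|K\cap N(z)|\le\tau_0$ for every $z$ and every $K$ that is a block or a line not containing $z$.
* **(R4)** For all $w\ne z$, at most $\tau$ points of $N^-(w)\cap N(z)$ lie outside $wz$. If that line does not exist, we read $wz=\emptyset$.

**Lemma 5.** Let $R$ be a random subset of $V$ with $\Pr(T\subseteq R)\le\rho^{|T|}$ for all $T\subseteq V$. Then $R$ is sparse with probability at least $1-q^{-5}$.

*Proof.* There are $O(q^6)$ lines and blocks, and at most $q^3$ points. So it suffices to bound each individual failure probability by $q^{-20}$.

**(R1).** For $j=\lceil20\varepsilon r\rceil$ we have $\Pr(|\ell\cap R|\ge j)\le(e\rho|\ell|/j)^j\le(6e/20)^j\le q^{-20}$.

**(R2).** Let $j=\lceil\log^2q\rceil$. Expand $|E_R(w)|^j$ as a sum over $j$-tuples of pairs, and choose the pairs one at a time. A new pair has zero, one or two points in the union of the previous ones. Each point lies in at most $\varepsilon q$ pairs of $E(w)$. Hence
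$$\mathbb E|E_R(w)|^j\le\big(\rho^2|E(w)|+2j\varepsilon q\rho+2j^2\big)^j\le(50\varepsilon r^2\log q)^j .$$
By Markov's inequality, the failure probability is at most $2^{-j}$.

For the other two properties we need two observations. First, if a family $\mathcal T$ of sets has *weight* $\sum_{T\in\mathcal T}\rho^{|T|}\le1/r$, then
$$\Pr(R\text{ contains }\tau_0\text{ disjoint members of }\mathcal T)\le r^{-\tau_0}\le q^{-20}. \tag{2}$$

Second, for a line $\ell\ni z$ put $x(z,\ell)=\rho\,|\{a\in\ell:a<z\}|$. Then $x(z,\ell)\le r$. We have $b^2\le4\binom b2$ for $b\ge2$, and $4\rho^2|E(z)|\le r^3$. So for every $\theta\ge\rho$,
$$\text{at most }r^3\theta^{-2}\text{ lines }\ell\ni z\text{ have }x(z,\ell)>\theta. \tag{3}$$

**(R3).** Each $a\in K\cap N(z)$ has a witness $\{a,a'\}\subseteq R$ as in the definition of $N(z)$. Distinct points $a\in K$ give distinct lines $za$, so their witnesses are disjoint. By (3) with $\theta=r^{-4}$, the family of all possible witnesses has weight at most
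$$\rho\sum_{a\in K}x(z,za)\le\rho\cdot2q\cdot r^{-4}+\rho\cdot r^{11}\cdot r\le1/r .$$
Apply (2).

**(R4).** Let $Y$ be the set of points counted in (R4). Each $a\in Y$ has a witness $\{a,a',a''\}\subseteq R$ with $a'\in wa$, $a'<w$, $a''\in za$ and $a''<z$. These three points are distinct because $wa\ne za$.

The family of possible witnesses has weight at most $\sum_a\rho\,\alpha_a\beta_a$. Here $a$ ranges over the points $a<w$ for which $wa$ and $za$ exist and differ, and
$$\alpha_a=x(w,wa)-\rho,\qquad\beta_a=x(z,za).$$
Note that $\sum_a\rho\alpha_a\le2\rho^2|E(w)|\le r^3$. Split the sum into three parts.

* Terms with $\beta_a\le r^{-5}$ contribute at most $r^{-2}$.
* By (3), the points with $\beta_a>r^{-5}$ lie on at most $r^{13}$ lines through $z$. Those that also have $\alpha_a\le r^{-17}$ contribute at most $r^{13}\cdot\varepsilon q\rho\cdot r^{-17}\cdot r\le r^{-2}$.
* The remaining points also lie on at most $r^{37}$ lines through $w$. So there are at most $r^{50}$ of them, and they contribute at most $\rho r^{52}\le r^{-2}$.

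Thus (2) applies. Now suppose (R3) holds, and fix one witness for each $a\in Y$. Every line through $w$ or $z$ contains at most $\tau_0$ points of $Y$. Hence each point lies in at most $2\tau_0$ of the fixed witnesses. If $|Y|>6\tau_0^2$, we can greedily select $\tau_0$ disjoint witnesses. So the probability that (R3) holds and (R4) fails for $w,z$ is at most $q^{-20}$. ∎

We now give each point $v$ a short list $L(v)$, with $r\le|L(v)|\le3r$. For each colour $c$ we also specify a sparse set $R_c\supseteq\{v:c\in L(v)\}$.

**Case (a).** Independently for each $v$, let $L(v)$ be a uniformly random $r$-subset of its list. Put $R_c=\{v:c\in L(v)\}$. There are at most $q^4$ colours, so by Lemma 5 we can fix an outcome in which every $R_c$ is sparse.

**Case (b).** Partition the $q$ colours into *palettes* of size $2r$ or $2r+1$. We assign each point a palette, and write $R_Q$ for the set of points assigned $Q$.

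First, each point outside the blocks independently chooses $Q$ with probability $|Q|/q$. Next, independently for each $i$, partition $B_i$ uniformly at random into *pieces* $B_i\cap R_Q$ of sizes
$$|B_i\cap R_Q|=2|Q|-|A_i\cap R_Q|. \tag{4}$$
These sizes sum to $|B_i|$. If any of them is negative, leave all blocks unassigned.

Since $|B_i|\ge q$ and $2|Q|\le6r$, each $R_Q$ satisfies the hypothesis of Lemma 5. Fix an outcome in which every $R_Q$ is sparse. By (R1), all the sizes in (4) are then at least $2r$.

Split each palette as $Q=Q^0\cup Q^1$, with $|Q^0|=r$ and $|Q^1|\ge r$. For $v\in R_Q$, put $L(v)=Q$ if $v$ is in a block, and $L(v)=Q^0$ otherwise. Put $R_c=R_Q$ for $c\in Q$.

Reorder each block so that its pieces are intervals. This does not change the order on any line, so it preserves (1) and sparseness.

The lists are now fixed. Whenever we discuss a colour $c$, the notation $N$ and $N^-$ refers to $R=R_c$.

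## 4. The colouring process

We colour the points in order. Each *step* colours an interval $S$ with **distinct** colours from the lists.

A point outside the blocks forms a step by itself. A piece $B_i\cap R_Q$ takes two steps, as follows. When we reach it, $A_i$ has been validly coloured. Let $C_1$ be the set of colours of $Q$ used at most once on $A_i$, and $C_2$ the set of those not used there. Both sets contain $Q^1$. By (4), the piece has $|C_1|+|C_2|$ points. We colour its first $|C_1|$ points bijectively with $C_1$, and then the rest bijectively with $C_2$. Every colour of $Q$ then appears exactly twice on $A_i\cup B_i$.

Lemma 6 below specifies the distribution of each step. Let $X_{y,c}$ be the indicator that $y$ receives $c$. Let $\pi_{y,c}$ be the conditional probability of this event, given the history before the step containing $y$. Both are zero if $c\notin L(y)$ or if $y$ is never reached.

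### Weights

Consider a step $S$, a later point $v$, and a colour $c\in L(v)$. A point $y\in S$ *threatens* $(v,c)$ if $c\in L(y)$ and the line $yv$ exists and already contains a point of colour $c$. In that case
$$y\in N^-(v)\quad\text{and}\quad v\in N(y). \tag{5}$$

The pair $(v,c)$ is *hit* if a point threatening it receives $c$. At most one point of $S$ receives $c$, so the conditional probability of a hit is
$$h_{v,c}=\sum_{y\text{ threatens }(v,c)}\pi_{y,c}.$$

Start with $W_{v,c}=1$ for all $v$ and all $c\in L(v)$. After each step, update the weights of all later points by
$$W_{v,c}\ \longleftarrow\ \begin{cases}0&\text{if }(v,c)\text{ is hit},\\ W_{v,c}/(1-h_{v,c})&\text{otherwise.}\end{cases}$$
Once $v$ is reached its weights stay fixed, and we put $h_{v,c}=0$. Each $W_{v,c}$ is a martingale.

We will give $v$ the colour $c$ only if $W_{v,c}>0$. This keeps the colouring valid. Indeed, three points $a<y<v$ of a line belong to different steps, and if $a$ and $y$ receive $c$, then $(v,c)$ is hit.

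### Good states

Let $H_{v,c}$ be the sum of $h_{v,c}$ over the steps so far. Let $\Lambda_{\ell,c}$ be the sum of $\pi_{y,c}$ over the points $y\in\ell$ coloured so far. Call the state *good* if all of the following hold.

* **(G1)** $H_{v,c}\le(\log r)/200$ for all $v$ and all $c\in L(v)$.
* **(G2)** $\Lambda_{\ell,c}\le\eta$ for all $\ell$ and $c$.
* **(G3)** $\big|\sum_{c\in D}W_{v,c}-|D|\big|\le r^{2/3}$ for all $v$ with $D=L(v)$, and also with $D=Q^1$ if $v$ lies in a piece with palette $Q$.
* **(G4)** $\big|\sum_{v\in U}W_{v,c}-r\big|\le r^{2/3}$ whenever $U$ consists of the first $r$ or the last $r$ points of a piece, and $c$ is in its palette.
* **(G5)** $\sum_{c\in Q}W_{u,c}W_{v,c}\le|Q|+r^{2/3}$ for all distinct $u,v$ in a piece with palette $Q$.

The initial state is good. We halt as soon as the state is not good. Put
$$M=r^{1/100},\qquad\sigma=4/r,\qquad\pi_*=\sigma M,\qquad h_*=\tau\pi_* .$$

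**Lemma 6.** In a good state, all weights are at most $M$, and the next step can be performed so that
$$\pi_{y,c}\le\sigma W_{y,c}\le\pi_*\qquad\text{and}\qquad h_{v,c}\le h_* . \tag{6}$$

*Proof.* By induction, all earlier values of $h_{v,c}$ are at most $h_*<1/2$. So (G1) gives $W_{v,c}\le e^{2H_{v,c}}\le M$. By (5) and (R3), at most $\tau$ points of a step threaten $(v,c)$. It therefore suffices to arrange $\pi_{y,c}\le\sigma W_{y,c}$.

For a single point $y$, choose $c$ with probability proportional to $W_{y,c}$. The bound follows from (G3).

Otherwise we need a random bijection from $S$ to a set $C'\in\{C_1,C_2\}$. Write $s=|S|=|C'|$, so that $r\le s\le3r$. The set $C'$ contains $Q^1$, and $S$ contains the first $r$ or the last $r$ points of its piece. By (G3) and (G4), every row sum and column sum of the $S\times C'$ matrix of weights is at least $0.9r$.

For $U\subseteq S$ and $D\subseteq C'$, let $W(U,D)$ be the sum of the entries in $U\times D$. By (G3) and (G5), distinct $u,v\in S$ satisfy $\sum_{c\in Q}(W_{u,c}-1)(W_{v,c}-1)\le3r^{2/3}$. Therefore
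$$\sum_{c\in Q}\Big(\sum_{v\in U}(W_{v,c}-1)\Big)^2\le3|U|^2r^{2/3}+3|U|rM^2=O(r^{8/3}).$$
By Cauchy–Schwarz,
$$W(U,D)=|U||D|+O(r^{11/6}). \tag{7}$$

We claim that
$$W(U,D)\ge\tfrac r4\,(|U|+|D|-s). \tag{8}$$
We may assume $|U|+|D|>s$. It is enough to show $W(U,D)\ge\frac r4\min(|U|,|D|)$.

* If $|U|\le r/(2M)$, then $|C'\setminus D|<|U|\le r/(2M)$. So each row has weight at least $0.9r-r/2$ on $D$, which suffices.
* The case $|D|\le r/(2M)$ is symmetric.
* Otherwise $|U||D|\ge\frac r2\min(|U|,|D|)\ge r^2/(4M)$. Then (7) gives $W(U,D)\ge|U||D|/2$, which suffices.

Form a network with capacity $1$ from the source to each $y\in S$, capacity $\sigma W_{y,c}$ from $y$ to $c$, and capacity $1$ from each $c\in C'$ to the sink. Its cuts have capacities $(s-|U|)+(s-|D|)+\sigma W(U,D)$, and these are at least $s$ by (8).

By the max-flow min-cut theorem, there is a doubly stochastic matrix with entries at most $\sigma W_{y,c}$. By the Birkhoff–von Neumann theorem, it is the matrix of marginals of a random bijection. ∎

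Every step starts from a good state. Hence at all times, including the time of halting,
$$H_{v,c}\le\log r,\qquad\Lambda_{\ell,c}\le2\eta. \tag{9}$$

## 5. The process succeeds

We show that the final state is good with positive probability. In that event the process has coloured every point, which proves Theorem 4.

### 5.1 A product estimate

Fix a colour $c$, omit it from the notation, and write $R=R_c$. Let $t=\lceil\log q\rceil$. Call two distinct points *linked* if they lie on a line that contains a point of $R$ preceding both.

The weights of linked points can be substantially correlated. The next lemma shows that correlation along one line costs only a constant factor per point.

**Lemma 7.** Let $J\subseteq R$ with $|J|\le2t$. Suppose that, for each $v\in J$, all points of $J$ linked to $v$ lie on a single line through $v$. For each $v\in J$, fix $Y_v$ to be one of the variables $X_v$ and $\pi_v$. Then
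$$\mathbb E\prod_{v\in J}Y_v\le(2\sigma)^{|J|}.$$

*Proof.* We may assume $c\in L(v)$ for all $v\in J$. Consider the process
$$Z=\prod_{v\in J\text{ coloured}}Y_v\prod_{v\in J\text{ uncoloured}}\sigma W_v .$$
It starts at $\sigma^{|J|}$, and its final value is at least $\prod_{v\in J}Y_v$.

For each step we will find $\gamma\ge0$, determined by the past, such that $\mathbb E[Z_{\rm new}\mid\text{past}]\le e^\gamma Z$. We will also show that the sum of these numbers is always at most $|J|\log2$. Then $Z\exp(-\sum\gamma)$ is a supermartingale, and the lemma follows.

Consider a step $S$, and let $J'$ be the set of points of $J$ after $S$.

*Steps meeting $J$.* At most one point of $S$ receives $c$. So the conditional expectation of $\prod_{v\in J\cap S}Y_v$ is at most $\prod_{v\in J\cap S}\pi_v\le\prod_{v\in J\cap S}\sigma W_v$. Each weight in $J'$ grows by a factor of at most $e^{2h_*}$. We may therefore take $\gamma=2|J|h_*$. There are at most $|J|$ such steps.

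*Steps missing $J$.* For $v\in J'$, let $s_v$ be the sum of $\pi_y$ over the points $y\in S$ that threaten both $v$ and another point of $J'$. The probability that some point of $J'$ is hit is at least $\sum_{v\in J'}(h_v-s_v)$. Since $(1-h)^{-1}\le e^{h+h^2}$ for $0\le h\le1/2$, we may take
$$\gamma=\sum_{v\in J'}(s_v+h_v^2).$$

Fix $v\in J$ and sum over the steps. By (6) and (9), $\sum h_v^2\le h_*\log r$.

To bound $\sum s_v$, suppose $y$ threatens both $v$ and $v'\in J\setminus\{v\}$. Then $y\in N^-(v)\cap N^-(v')$.

* If $y\in vv'$, then $v$ and $v'$ are linked. By hypothesis, all such $y$ lie on one line. By (9) they contribute at most $2\eta$.
* By (R4), there are at most $\tau$ other points $y$ for each $v'$. In total they contribute at most $|J|\tau\pi_*=|J|h_*$.

Altogether,
$$\sum\gamma\le|J|\big(3|J|h_*+h_*\log r+2\eta\big)\le|J|\log2 .\qquad∎$$

### 5.2 Condition (G2)

Fix $\ell$ and $c$. Let $\Sigma$ be the sum of $\pi_{y_1}\cdots\pi_{y_t}$ over all ordered $t$-tuples of distinct points of $\ell\cap R$. Lemma 7 and (R1) give
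$$\mathbb E\Sigma\le(2\sigma\cdot20\varepsilon r)^t=(160\varepsilon)^t .$$
If $\Lambda_{\ell,c}>\eta$, then $\Sigma\ge(\eta-t\pi_*)^t\ge(\eta/2)^t$. By Markov's inequality, this has probability at most $(320\varepsilon/\eta)^t\le q^{-20}$.

### 5.3 Condition (G1)

Fix $w$ and $c\in L(w)$. For $e=(a,y)\in E_R(w)$, put $U_e=X_a\pi_y$. By the definition of a threat,
$$H_{w,c}\le\sum_{e\in E_R(w)}U_e .$$

Say that two pairs $e,e'\in E_R(w)$ *clash* if they lie on the same line through $w$, or if a point of $e$ is linked to a point of $e'$.

Suppose $z\in e$ is linked to $z'\in e'$, where $e$ and $e'$ lie on different lines through $w$. Then $z'\in N^-(w)\cap N(z)$ and $z'\notin wz$. By (R4), there are at most $\tau$ such points $z'$ for each $z$. So all pairs clashing with $e$ lie on at most $2\tau+1$ lines through $w$.

Each line $\ell$ has at most two points of colour $c$. By (9), the sum of $U_{e'}$ over the pairs on $\ell$ is therefore at most $2\Lambda_{\ell,c}\le4\eta$. Thus, in every outcome,
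$$\sum_{e'\text{ clashing with }e}U_{e'}\le12\tau\eta=1.2\cdot10^{-5}. \tag{10}$$

Let $\Sigma$ be the sum of $U_{e_1}\cdots U_{e_t}$ over all ordered $t$-tuples of pairs, no two of which clash. The $2t$ points of such a tuple are distinct, and each can be linked only to its partner. Lemma 7 and (R2) give
$$\mathbb E\Sigma\le\big(4\sigma^2|E_R(w)|\big)^t\le(6400\,\varepsilon\log q)^t .$$

If (G1) fails for $(w,c)$, then $\sum_eU_e>5\cdot10^{-5}\log q$. Choose $e_1,\dots,e_t$ successively. By (10), the earlier choices exclude pairs of total value at most $1.2\cdot10^{-5}\log q$. Hence $\Sigma\ge(10^{-5}\log q)^t$. By Markov's inequality, this has probability at most $(6.4\cdot10^8\varepsilon)^t\le q^{-20}$.

### 5.4 Conditions (G3)–(G5)

We use Freedman's inequality [5]. Suppose a martingale has increments at most $b$ in absolute value, and its conditional variances sum to at most $\nu$. Then it ends at distance at least $a$ from its initial value with probability at most $2\exp\big(-a^2/(2\nu+2ab/3)\big)$.

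Let $\Phi$ be one of the sums in (G3)–(G5). It involves at most $6r$ pairs $(v,c)$, each in one term. Before any step, each term is at most $M^2$.

In every outcome of a step, at most $2\tau$ of these pairs are hit:

* For (G3) and (G5), at most $\tau$ points of the step threaten a given point $v$ in any colour, and each receives just one colour. This bound is trivial for a one-point step. In case (b) it follows from (5) and (R3), because $R_c$ is the same for all $c\in L(v)$.
* For (G4), at most one point of the step receives $c$. By (5) and (R3), it threatens at most $\tau$ points of the block.

Taking expectations, the values $h_{v,c}$ of these pairs sum to at most $2\tau$ in each step.

A term either drops to zero through a hit, or grows by $O(M^2)$ times the sum of its one or two values $h_{v,c}$. Consequently $|\Delta\Phi|=O(M^2)$ in every step. By (9), also
$$\sum_{\rm steps}\mathbb E\big[\,|\Delta\Phi|\ \big|\ \text{past}\big]=O(M^2r\log r).$$
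So the martingale part of $\Phi$ has increments $O(M^2)$ and total conditional variance $O(M^4r\log r)$. By Freedman's inequality, it deviates by $r^{2/3}/2$ or more with probability at most $\exp(-r^{1/4})$.

For (G3) and (G4), $\Phi$ is itself a martingale, and we are done.

For (G5) we must also bound the upward drift. In a given step, let $s_c$ be the sum of $\pi_{y,c}$ over the points $y$ threatening both $(u,c)$ and $(v,c)$. In conditional expectation, the term $W_{u,c}W_{v,c}$ is multiplied by
$$\frac{1-h_{u,c}-h_{v,c}+s_c}{(1-h_{u,c})(1-h_{v,c})}\le1+2s_c .$$
The points $u$ and $v$ lie in one block, and hence on no common line. By (R4) for $R_Q$, at most $\tau$ points $y$ ever threaten both. Each has $\sum_c\pi_{y,c}=1$. So the total upward drift is at most $2\tau M^2<r^{2/3}/2$. Therefore this condition also fails with probability at most $\exp(-r^{1/4})$.

### 5.5 Conclusion

There are $O(q^{10})$ conditions in (G1)–(G5). Each fails in the final state with probability at most $q^{-20}$. So with positive probability the process never halts early. It then produces a valid colouring from the lists, and in case (b) every colour appears exactly twice on each $A_i\cup B_i$. This proves Theorem 4, and with it Theorems 1 and 3. ∎
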